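\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\title{Torsion explosion in a fixed right-angled Soergel category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix a right-angled Coxeter group and a generalized Cartan matrix for it. Unless the group is a product of universal Coxeter groups, Soergel's conjecture fails in every large characteristic $p$ at an element of length $O(\log p)$, and this order is optimal for almost all $p$. For one group of rank $9$ we find such a failure in every odd characteristic and for every reflection faithful representation.
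\end{abstract}

\section{Introduction}

In 1979, Kazhdan and Lusztig \cite{KL} constructed a distinguished basis of the Hecke algebra of a Coxeter system $(W,\mathcal{S})$. Soergel \cite{S} categorified this algebra by bimodules over a polynomial ring, and conjectured that the indecomposable bimodules correspond to that basis. The statement makes sense over a field of characteristic $p$. For Weyl groups it is then closely tied to Lusztig's conjecture on modular characters \cite{S2}.

Computations in this category were transformed by its presentation by generators and relations. Libedinsky \cite{L} found it for right-angled groups. The general case is due to Elias and Williamson \cite{EW1}, after work of Elias--Khovanov and of Elias; the last relation, in type $H_3$, was recently made explicit by Nechitailo \cite{N}. Over the real numbers Soergel's conjecture was proved in \cite{EW2}.

In characteristic $p$, Williamson \cite{W} discovered that the primes for which the conjecture fails for the symmetric group $S_n$ grow exponentially with $n$. His construction uses new generators at each step, so the rank has to grow. For a fixed infinite group the natural parameter is the length, and one asks how far the conjecture remains true. Elias and Libedinsky \cite{EL} answered this for universal Coxeter groups. There the only obstructions are the quantum numbers of the dihedral subgroups, and for the geometric representation the conjecture holds up to length about $p$.

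In this paper we show that, among right-angled groups, this behaviour is limited to products of universal groups. For every other one the conjecture already fails at length $O(\log p)$, for all large $p$. Thus the exceptional primes grow exponentially inside a single category, whose rank can be $3$. We also prove a matching bound on their number (theorem \ref{main}). Our second result shows that in general one cannot escape by a good choice of the representation, not even with transcendental Cartan entries (theorem \ref{every}). We know of no earlier example of exponential growth in fixed rank.

The idea of producing torsion from long products of small matrices, and of studying these products with the arithmetic of thin groups, comes from \cite{W} and its appendix. In theorem \ref{main} the matrices have a different origin: they compute the dimension of a bimodule in the lowest two-sided cell. Its vanishing is analogous to the negligibility of a tilting module. Theorem \ref{every} relies on a formula of He and Williamson \cite{HW}.

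These results fall short of a treatment of all Kac--Moody groups. They say nothing about finite or affine Weyl groups, and they do not improve the known bounds in Lusztig's conjecture.

Section \ref{prel} contains the preliminaries and section \ref{stat} the statements. We outline the argument in section \ref{plan}, and prove theorem \ref{main} in sections \ref{fam} to \ref{end}. Theorem \ref{every} is proved in section \ref{nine}.

\section{Notations and preliminaries}\label{prel}

\subsection{Basic definitions}

Throughout, $(W,\mathcal{S})$ is right-angled and $\mathcal{S}$ is finite. So $m(a,b)\in\{2,\infty\}$ for $a\neq b$. The group is \textit{universal} if all these labels are $\infty$.

The Hecke algebra $\mathcal{H}$ over $\ZZ[v^{\pm1}]$ has standard basis $\{H_y\}$, with $H_a^2=1+(v^{-1}-v)H_a$ for $a\in\mathcal{S}$. Put $L=\bigoplus_y\ZZ[v]H_y$. The Kazhdan--Lusztig element $C_x=\sum_y h_{y,x}H_y$ is the unique bar-invariant element of $H_x+vL$. The $C_x$ form a $\ZZ[v]$-basis of $L$. In a dihedral group, $h_{y,x}=v^{\ell(x)-\ell(y)}$ for all $y\leq x$.

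\begin{definition}
Let $k$ be a field of characteristic different from $2$. A \textit{realization} is a finite dimensional $k$-vector space $V$ with elements $\alpha_a\in V$ and $\alpha_a^\vee\in V^*$, for $a\in\mathcal{S}$, such that $\langle\alpha_a^\vee,\alpha_a\rangle=2$, and $\langle\alpha_a^\vee,\alpha_b\rangle=0$ when $m(a,b)=2$. The group acts by $a(f)=f-\langle\alpha_a^\vee,f\rangle\alpha_a$.
\end{definition}

Let $R=\mathrm{Sym}(V)$, with $V$ in degree $2$, and let $Q$ be its field of fractions. Put $B_a=R\otimes_{R^a}R(1)$. We write tensor products over $R$ by juxtaposition.

We use Abe's version \cite{A} of the Soergel category $\mathbf{B}(W,V)$. An object is a graded bimodule $M$, free on each side, together with a decomposition $Q\otimes_RM=\bigoplus_{y\in W}M_y$ such that $mf=y(f)m$ on $M_y$. Morphisms respect the decompositions. The category is generated by the $B_a$ under products, sums, summands and shifts. It is equivalent to the diagrammatic category of \cite{EW1}. For a reflection faithful representation it is the usual category of \cite{S} and \cite{L}.

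\subsection{Known results}\label{known}

We will use the following facts, from \cite{A}, \cite{EW1} and \cite{JW}.
\begin{enumerate}
\item Up to shift, the indecomposable objects $B_x$ are indexed by $W$. There is a ring isomorphism $\ch$ from the split Grothendieck ring to $\mathcal{H}$, with $\ch B_a=C_a$. The coefficient of $H_y$ in $\ch M$ takes the value $\dim_QM_y$ at $v=1$. If $xa<x$, then $B_x$ is a summand of $B_{xa}B_a$.
\item If $\ch B_x=C_x$, the degree zero endomorphisms of $B_x$ are the scalars.
\item The multiplicity of a shift of $B_z$ in $B_{a_1}\cdots B_{a_n}$ is the rank of a \textit{local intersection form}. Its rows and columns are indexed by light leaves, that is, by subexpressions for $z$ of prescribed defects. Its entries are integer polynomials in the numbers $\langle\alpha_a^\vee,\alpha_b\rangle$.
\end{enumerate}
In particular $\ch B_x$ depends only on the Cartan matrix, and it can be computed in any standard parabolic subgroup containing $x$.

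\begin{definition}
Soergel's conjecture \textit{holds up to length $n$} if $\ch B_x=C_x$ whenever $\ell(x)\leq n$. Otherwise it \textit{fails by length $n$}.
\end{definition}

By a \textit{generalized Cartan matrix} for $W$ we mean an integer matrix $A$ with $A_{aa}=2$, with $A_{ab}=0$ if $m(a,b)=2$, and with $A_{ab}<0$ and $A_{ab}A_{ba}\geq4$ if $m(a,b)=\infty$. It defines a realization with basis $\{\alpha_a\}$ over any $k$. In characteristic zero the conjecture holds for it in all lengths, by the geometry of Kac--Moody flag varieties (see \cite[Part III]{RW}). The geometric representation is the case where all the negative entries are $-2$.

\section{The main theorems}\label{stat}

\begin{definition}
Let $\mathcal{P}_A(n)$ be the set of odd primes $p$ such that Soergel's conjecture fails by length $n$ for the realization defined by $A$ over $\FF_p$.
\end{definition}

\begin{theorem}\label{main}
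Let $W$ be right-angled and let $A$ be a generalized Cartan matrix for $W$.
\begin{enumerate}
\item If $W$ is a direct product of universal Coxeter groups, then $|\mathcal{P}_A(n)|=O(n^2)$.
\item In every other case there are constants $c,C>0$ and $p_0$ such that, for all $n$, the set $\mathcal{P}_A(n)$ contains every prime $p$ with $p_0\leq p\leq e^{cn}$, and $|\mathcal{P}_A(n)|\leq e^{Cn}$.
\end{enumerate}
\end{theorem}

So in the second case the first failure occurs at a length of exact order $\log p$, for a set of primes of density one. The first part follows quickly from \cite{EL}, and is included for comparison.

\begin{definition}
Let $W_9$ be the right-angled group with generators $s_1,\ldots,s_4$, $u_1,\ldots,u_4$ and $t$, whose only commuting pairs are $(s_i,s_j)$ and $(s_i,u_j)$ for $i\neq j$.
\end{definition}

\begin{theorem}\label{every}
Let $k$ be any field of odd characteristic $p$, and let $V$ be any realization of $W_9$ over $k$. Then Soergel's conjecture fails by length $12\log_2p$.
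\end{theorem}

This covers all reflection faithful representations, and it passes to every right-angled group having $W_9$ as a standard parabolic subgroup.

\section{Outline of the proof}\label{plan}

Join two generators when they do not commute. The group $W$ is a product of universal groups exactly when each component of this graph is complete. Otherwise there are generators $r,s,t$ with
$$m(r,s)=2,\qquad m(r,t)=m(s,t)=\infty.$$
In sections \ref{fam} to \ref{mat} we assume that $\mathcal{S}=\{r,s,t\}$, so that $W$ is the free product $\langle r,s\rangle*\langle t\rangle$. The steps are the following.
\begin{itemize}
\item \textit{Section \ref{fam}}: a product formula for $C_x$, for an exponentially large family of elements $x$ that begin and end with $rs$.
\item \textit{Section \ref{dim}}: an integer $d(x)$ which is prime to $p$ if the conjecture holds up to length $2\ell(x)$.
\item \textit{Section \ref{mat}}: on our family, $d(x)$ is a coefficient of a product of $2\times2$ matrices. By expansion, a product of $O(\log p)$ factors makes it vanish modulo $p$.
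\end{itemize}

\section{A family of Kazhdan--Lusztig elements}\label{fam}

\begin{lemma}\label{bound}
We have $L\cdot L\subset v^{-2}L$.
\end{lemma}
\textbf{Proof. } We treat $H_xH_y$ by induction on $\ell(x)$. Write $x$ and $y$ in normal form for the free product. If the last syllable of $x$ and the first syllable of $y$ are in different factors, the product is $H_{xy}$. Otherwise write $x=x'g$ and $y=g'y'$, where $g,g'$ are these syllables. Then
$$H_gH_{g'}=\delta_{g,g'}+\sum_{g''\neq e}c_{g''}H_{g''},\qquad c_{g''}\in v^{-2}\ZZ[v],$$
with $g''$ in the same factor. We have $H_{x'}H_{g''}H_{y'}=H_{x'g''y'}$, and induction applies to $H_{x'}H_{y'}$. $\hfill\Box$

\vspace{0.3cm}
Let $q$ be odd and let $m_0,\ldots,m_q\geq4$. Put $a_i=r$ for $i$ even and $a_i=s$ for $i$ odd. Define
\begin{equation}\label{x}
x=s\,(rt)^{m_0}\,(a_1t)^{m_1}\cdots(a_{q-1}t)^{m_{q-1}}\,(st)^{m_q-1}s\,r.
\end{equation}
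This expression is reduced, and $r,s$ are both left and right descents of $x$. Put
$$D_0=C_{(rt)^{m_0}},\qquad D_i=C_{t(a_it)^{m_i}}\quad(0<i<q),\qquad D_q=C_{(ts)^{m_q}}.$$

\begin{proposition}\label{prod}
We have $C_x=(v+v^{-1})^{-q}\,C_s\,D_0D_1\cdots D_q\,C_r$.
\end{proposition}
\textbf{Proof. } The right hand side $h$ is bar-invariant, so we must show that $h\in H_x+vL$. Put $n_0=2m_0-1$, and $n_i=2m_i$ for $i>0$. For $i<q$ we have $D_i=A_iC_t$, where
$$A_i=\sum_y v^{n_i-\ell(y)}H_y$$
and $y$ runs over the elements of $\langle a_i,t\rangle$ of length at most $n_i$ that do not end in $t$. Since $C_tD_i=(v+v^{-1})D_i$ for $i>0$, we get
$$h=C_s\,A_0\cdots A_{q-1}\,D_q\,C_r.$$

Expand every factor in the standard basis. A term has the form
$$v^{j}\,H_{y_{-1}}H_{y_0}\cdots H_{y_q}H_{y_{q+1}},$$
with $y_{-1}\in\{e,s\}$ and $y_{q+1}\in\{e,r\}$. Here $j$ is the total number of letters lost with respect to the top terms of the factors. Call an index $0\leq i\leq q$ \textit{short} if $\ell(y_i)\leq2$.

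If $i$ is not short, then $y_i$ begins with $t$ or with $a_it$. It ends with $ta_i$ if $i<q$, and with $t$ or $ts$ if $i=q$. Therefore lengths add in any product of consecutive $y_i$ that contains no short index. If there are $N$ short indices, our term is $v^j$ times a product of at most $2N+1$ standard basis elements. By lemma \ref{bound} it lies in $v^{j-4N}L$. Each short index contributes at least $n_i-2\geq5$ to $j$. So the term lies in $vL$ when $N>0$.

When $N=0$ the term is $v^jH_y$ for a single $y$. We have $j=0$ only for the top term, and then $y=x$. $\hfill\Box$

\section{The dimension of a bimodule}\label{dim}

Let $\rho:\mathcal{H}\rightarrow\ZZ[W]$ be the ring homomorphism with $\rho(v)=1$ and $\rho(H_a)=-a$. Thus $\rho(C_a)=1-a$. Let $U$ be the lattice with basis $\alpha_r,\alpha_s,\alpha_t$, on which $W$ acts through $A$.

\begin{definition}
Suppose that $r,s$ are both left and right descents of $x$. The element $\rho(C_x)(\alpha_r\alpha_s)$ of $\mathrm{Sym}^2U$ changes sign under $r$ and under $s$. So it is divisible by $\alpha_r\alpha_s$, and we define $d(x)\in\ZZ$ by
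$$\rho(C_x)(\alpha_r\alpha_s)=d(x)\,\alpha_r\alpha_s.$$
\end{definition}

\begin{proposition}\label{crit}
If an odd prime $p$ divides $d(x)$, then $p\in\mathcal{P}_A(2\ell(x))$.
\end{proposition}

We need three lemmas. We work over $k=\FF_p$. For an endomorphism $\varphi$ of any degree of an object $M$, put
$$\Tr(\varphi)=\sum_y(-1)^{\ell(y)}\,\mathrm{tr}(\varphi|M_y)\in Q,$$
where $M_y$ is regarded as a left vector space over $Q$.

\begin{lemma}\label{closed}
Any homogeneous composition $R\rightarrow MN\rightarrow R$ in $\mathbf{B}(W,V)$ is the multiplication by $\Tr(\varphi)$, for some endomorphism $\varphi$ of $M$ of the same degree.
\end{lemma}
\textbf{Proof. } The object $B_a$ is self-adjoint, through the morphisms
$$\mathrm{cup}:1\mapsto\tfrac12(\alpha_a\otimes1\otimes1+1\otimes1\otimes\alpha_a),\qquad
\mathrm{cap}:f\otimes g\otimes h\mapsto f\,\frac{g-a(g)}{\alpha_a}\,h.$$
Inserting a polynomial $g$ in the middle gives $g-a(g)$. So after localization the two components of $B_a$ contribute $1$ and $-1$. For $B=B_{a_1}\cdots B_{a_n}$ and $B'=B_{a_n}\cdots B_{a_1}$, the nested cups and caps are diagonal with respect to the $2^n$ components. Hence
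$$\mathrm{cap}\circ(\psi\otimes\mathrm{id}_{B'})\circ\mathrm{cup}=\Tr(\psi)\qquad\mbox{for all }\psi\in\End(B).$$

We may assume that $M$ is the image of an idempotent $\varepsilon$ of such a $B$. By adjunction, the two given maps correspond to maps $B'\rightarrow N$ and $N\rightarrow B'$. Move their composition across the cup, so that it becomes an endomorphism $\psi$ of $B$. The given composition is then $\Tr(\varepsilon\psi)=\Tr(\varepsilon\psi\varepsilon)$. $\hfill\Box$

\begin{lemma}\label{four}
If $\ch B_x=C_x$ and $\varphi\in\End(B_x)$ has degree $4$, then $\Tr(\varphi)\in k\,d(x)\,\alpha_r\alpha_s$.
\end{lemma}
\textbf{Proof. } Put $M=B_x$ and let $a\in\{r,s\}$. Then $M$ is a summand of $B_{xa}\otimes_{R^a}R(1)$, with inclusion $\iota$ and projection $\pi$. Define
$$\sigma_a=\pi\circ(\mathrm{id}\otimes a)\circ\iota:M\rightarrow M.$$
This map has degree zero and is left $R$-linear. It satisfies $\sigma_a(mf)=\sigma_a(m)a(f)$, and it sends $M_y$ to $M_{ya}$. It induces the identity on $M/M\alpha_a$. By induction on the degree it is surjective, hence bijective.

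The squares and the commutator of $\sigma_r$ and $\sigma_s$ are degree zero endomorphisms of $M$, so they are scalars. Conjugation by $\sigma_r$ and $\sigma_s$ therefore gives an action of $\langle r,s\rangle$ on $\End(M)$. We have $\Tr(\sigma_a\varphi\sigma_a^{-1})=-\Tr(\varphi)$. As $p$ is odd, we may replace $\varphi$ by its component on which $r$ and $s$ both act by $-1$.

Modulo $M\alpha_a$ we now have $\varphi\equiv-\varphi$. So the image of $\varphi$ lies in $M\alpha_r\cap M\alpha_s=M\alpha_r\alpha_s$. Dividing by $\alpha_r\alpha_s$ gives an endomorphism of degree zero, hence a scalar. Finally, the trace of the right multiplication by $\alpha_r\alpha_s$ is
$$\sum_y(-1)^{\ell(y)}h_{y,x}(1)\,y(\alpha_r\alpha_s)=d(x)\,\alpha_r\alpha_s.$$
$\hfill\Box$

\begin{lemma}\label{occurs}
The element $C_{rs}$ occurs in $C_xC_{x^{-1}}$.
\end{lemma}
\textbf{Proof. } Write $C_xC_{x^{-1}}=\sum_zc_zC_z$. By lemma \ref{bound}, $c_z\in v^{-2}\ZZ[v]$. Every $z$ that occurs has $r$ and $s$ as left descents, so $h_{e,z}=v^2h_{rs,z}$. The coefficient of $H_e$ gives
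$$\sum_yh_{y,x}^2=\sum_zv^2c_z\,h_{rs,z}.$$
The left hand side has constant term $1$. On the right only $z=rs$ can contribute a constant term. $\hfill\Box$

\vspace{0.3cm}
\textbf{Proof of proposition \ref{crit}. } Suppose that the conjecture holds up to length $2\ell(x)$. By lemma \ref{occurs}, a shift of $B_{rs}=B_rB_s$ is a summand of $B_xB_{x^{-1}}$. The multiplication by $\alpha_r\alpha_s$ on $R$ factors through $B_rB_s$, hence through $B_xB_{x^{-1}}$. By lemmas \ref{closed} and \ref{four}, $\alpha_r\alpha_s\in k\,d(x)\,\alpha_r\alpha_s$. So $d(x)\neq0$ in $k$. $\hfill\Box$

\section{Dimensions as matrix coefficients}\label{mat}

\subsection{Two operators}

For $u\in\{r,s\}$ write $u(\alpha_t)=\alpha_t+c_u\alpha_u$ and $t(\alpha_u)=\alpha_u+d_u\alpha_t$. In this section $a$ and $b$ denote the integers $a=c_rd_r\geq4$ and $b=c_sd_s\geq4$.

Let $E$ be the subspace of $\mathrm{Sym}^2U\otimes\QQ$ on which $t$ acts by $-1$. It has the basis
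$$f_u=\alpha_t\,(2\alpha_u+d_u\alpha_t)/d_u,\qquad u\in\{r,s\}.$$
Let $S_u$ be the operator $(1-t)(1-u)$ on $E$. We have
\begin{align*}
(1-r)f_r&=-(a-2)\,\alpha_r\,(2\alpha_t+c_r\alpha_r)/d_r,\\
(1-r)f_s&=-c_r\alpha_r\,(2\alpha_s/d_s+2\alpha_t+c_r\alpha_r).
\end{align*}
Applying $1-t$ gives $S_rf_r=(a-2)^2f_r$ and $S_rf_s=af_s+a(a-1)f_r$. By symmetry, in the basis $(f_r,f_s)$ we obtain $S_r=a+(a-1)N_r$ and $S_s=b+(b-1)N_s$, where
$$N_r=\begin{pmatrix}a-4&a\\0&0\end{pmatrix},\qquad N_s=\begin{pmatrix}0&0\\b&b-4\end{pmatrix}.$$

Define $P_0=1$, $P_1=X-1$ and $P_{m+1}=(X-2)P_m-P_{m-1}$. The dihedral multiplication rule gives $C_{t(ut)^m}=P_m(C_tC_u)\,C_t$. Since $\rho(C_t)$ acts by $2$ on $E$, proposition \ref{prod} yields, for $x$ as in (\ref{x}),
\begin{equation}\label{coef}
d(x)=\phi\Big(P_{m_1}(S_s)\,P_{m_2}(S_r)\cdots P_{m_{q-2}}(S_s)\,P_{m_{q-1}}(S_r)\,\xi\Big).
\end{equation}
Here $\xi=\rho(D_qC_r)(\alpha_r\alpha_s)\in E$, and $\phi\in E^*$ is given by $\frac12\rho(C_sD_0)f=\phi(f)\,\alpha_r\alpha_s$. We fix $m_0=m_q=4$, so that $\xi$ and $\phi$ do not depend on $x$.

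\subsection{Zariski density}

\begin{lemma}\label{dense}
For some $m>4$, the matrices $g_1=P_4(S_s)P_4(S_r)$ and $g_2=P_4(S_s)P_m(S_r)$ generate a Zariski dense subgroup of $\mathrm{PGL}_2$.
\end{lemma}
\textbf{Proof. } We have $P_m(4\cos^2\theta)=\sin((2m+1)\theta)/\sin\theta$. So $P_m$ is monic and its $m$ roots lie in $(0,4)$. Since $N_r^2=(a-4)N_r$, we get $P_m(S_r)=P_m(a)(1+\lambda_mN_r)$, where
$$1+(a-4)\lambda_m=\frac{P_m((a-2)^2)}{P_m(a)}\geq\Big(\frac{(a-2)^2}{a}\Big)^m\quad\mbox{if }a>4,$$
and $\lambda_m=3P_m'(4)/P_m(4)\geq3m/4$ if $a=4$. So $\lambda_m$ is positive for $m\geq1$ and tends to infinity. Choose $m>4$ with $\lambda_m\neq\lambda_4$.

Let $T_u\subset\mathrm{PGL}_2$ be the image of the invertible matrices $1+\lambda N_u$. It is a connected group of dimension one. The element $g_1^{-1}g_2$ of $T_r$ is either a nontrivial unipotent, or has two distinct positive eigenvalues. So it has infinite order, and the Zariski closure of $\langle g_1,g_2\rangle$ contains $T_r$. It then contains $P_4(S_s)$, hence $T_s$ for the same reason.

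The fixed points of $T_r$ on the projective line are $(1:0)$ and $(a:4-a)$. Those of $T_s$ are $(0:1)$ and $(4-b:b)$. A common fixed point would force $a+b=4$, which is false. Every proper connected subgroup of $\mathrm{PGL}_2$ has a fixed point, so $T_r$ and $T_s$ generate $\mathrm{PGL}_2$. $\hfill\Box$

\begin{remark}
For the geometric representation,
$$P_m(S_r)=(2m+1)\begin{pmatrix}1&2m(m+1)\\0&1\end{pmatrix},$$
and $P_m(S_s)$ is the transposed matrix. The products in (\ref{coef}) are then those of continued fractions.
\end{remark}

\subsection{Expansion}

For large $p$, let $G_p\subset\mathrm{PGL}_2(\FF_p)$ be generated by the reductions of $g_1$ and $g_2$. We use two theorems on finitely generated Zariski dense groups.
\begin{itemize}
\item Strong approximation \cite{MVW}: such a subgroup of $\mathrm{SL}_2(\QQ)$ surjects onto $\mathrm{SL}_2(\FF_p)$ for all large $p$. The commutator subgroup of $\langle g_1,g_2\rangle$ contains one. So $G_p$ contains $\mathrm{PSL}_2(\FF_p)$ for large $p$.
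\item Expansion \cite[Theorem 1]{SV}, extending \cite{BG}: if the Zariski closure of a finitely generated subgroup of $\mathrm{GL}_d(\QQ)$ has perfect identity component, the Cayley graphs of its reductions modulo large primes are expanders. We apply this in the adjoint representation. It gives $\epsilon>0$ such that, for large $p$, every $X\subset G_p$ with $|X|\leq|G_p|/2$ satisfies $|gX\setminus X|\geq\epsilon|X|$ for some $g\in\{g_1^{\pm1},g_2^{\pm1}\}$.
\end{itemize}

\begin{proposition}\label{zero}
For every large prime $p$ there is an element $x$ of the form (\ref{x}) such that $\ell(x)=O(\log p)$ and $p$ divides $d(x)$.
\end{proposition}
\textbf{Proof. } We have $|gX\setminus X|=|g^{-1}X\setminus X|$, so inverses are not needed in the expansion property. Let $X_j$ be the set of products of at most $j$ factors $g_1,g_2$. Its size is multiplied by at least $1+\epsilon$ at each step, until it exceeds $|G_p|/2$. This happens for some $j=O(\log p)$. Then $X_j$ meets $gX_j^{-1}$ for every $g\in G_p$, so $X_{2j}=G_p$.

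For large $p$ we can reduce $\xi$ and $\phi$ modulo $p$. If one of them vanishes, any $x$ will do. Otherwise some element of $X_{2j}$ sends the line of $\xi$ to the kernel of $\phi$, because $G_p$ is transitive on the projective line. We conclude by (\ref{coef}). Each factor $g_i$ adds a bounded number of letters to $x$. $\hfill\Box$

\section{End of the proof of theorem \ref{main}}\label{end}

We return to an arbitrary right-angled group.

\subsection{}
Suppose that $W$ is not a product of universal groups, and choose $r,s,t$ as in section \ref{plan}. By propositions \ref{zero} and \ref{crit}, there is a constant $C'$ such that the conjecture fails by length $C'\log p$ for all large $p$. This is the first assertion of part 2.

\subsection{}
We now bound $|\mathcal{P}_A(n)|$. The words of length at most $n$ give $e^{O(n)}$ local intersection forms. They are integer matrices with at most $2^n$ rows and columns.

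To bound their entries we use the localization formulas of \cite{EW1} over $\QQ$. An entry is obtained by composing two light leaves. This involves $O(n)$ dots and trivalent vertices, and some crossings of commuting generators. After localization a crossing is a permutation matrix. A dot or a trivalent vertex is a matrix of size at most $2^n$, with entries $0$, $\pm1$ or $\pm\beta^{\pm1}$, where $\beta=y(\alpha_u)$ with $u\in\mathcal{S}$ and $\ell(y)\leq n$. Evaluate all the simple roots at $1$. Then each such $\beta$ becomes a nonzero integer of size $e^{O(n)}$. So the entries of the forms have size $e^{O(n^2)}$.

In each nonzero form choose a nonzero minor of maximal order. By Hadamard's inequality it has $e^{O(n)}$ prime divisors. If an odd prime $p$ divides none of these minors, all the forms have the same rank over $\FF_p$ as over $\QQ$. By induction on $\ell(x)\leq n$, the character of $B_x$ is then the same as in characteristic zero, which is $C_x$. Hence $|\mathcal{P}_A(n)|\leq e^{Cn}$.

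\subsection{}
Finally, suppose that $W$ is universal. By \cite{EL}, the conjecture holds up to length $n$ if the two-colored quantum numbers $[j]$, for $1\leq j\leq n$ and for all pairs of generators, are nonzero in $k$. For a generalized Cartan matrix these are nonzero integers of size $e^{O(j)}$. Together they have $O(n^2)$ prime divisors.

If $x_1,x_2,\ldots$ lie in distinct direct factors and $\ch B_{x_i}=C_{x_i}$ for all $i$, then $B_{x_1}B_{x_2}\cdots$ has character $C_{x_1x_2\cdots}$, so it is $B_{x_1x_2\cdots}$. This proves part 1. $\hfill\Box$

\section{Proof of theorem \ref{every}}\label{nine}

Here the Cartan entries are arbitrary elements of $k$. We will construct an intersection form equal to $\pm p$ times a monomial in these entries.

\subsection{Programs}

\begin{definition}
A \textit{program} is a word in the generators of $W_9$, made of the following instructions:
$$\mathrm{open}(i)=u_is_i,\qquad\mathrm{close}(i)=s_i,\qquad\mathrm{idle}(i)=u_i,\qquad\mathrm{gate}=t.$$
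We impose four conditions.
\begin{enumerate}
\item The instructions with index $i$ form a sequence of pairs $\mathrm{open}(i)$, $\mathrm{close}(i)$, possibly followed by one $\mathrm{idle}(i)$. Such a pair is a \textit{wire}. It is \textit{live} between its two letters $s_i$.
\item In the subword formed by the letters $u_i$, adjacent letters are distinct.
\item Between any two gates there is a letter $u_i$.
\item There are as many gates as wires.
\end{enumerate}
The \textit{value} of the program is the number of bijections from gates to wires that send each gate to a wire which is live at that gate.
\end{definition}

Let $\underline{w}$ be a program with $n$ wires. Let $z$ be the product of the word obtained by deleting the gates and the closing letters. For a wire $\omega$ of index $i$, define $c_\omega\in k$ by $s_i(\alpha_t)=\alpha_t+c_\omega\alpha_{s_i}$.

\begin{proposition}\label{form}
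If $\underline{w}$ has value $N$, its local intersection form at $z$ in degree zero is the $1\times1$ matrix $\pm N\prod_\omega c_\omega$.
\end{proposition}
\textbf{Proof. } We first find the subexpressions for $z$. A right-angled group retracts onto each standard parabolic subgroup, by killing the other generators. The retraction onto $\langle u_1,\ldots,u_4\rangle$ shows that all the $u_i$ are kept. The one onto $\langle u_1,\ldots,u_4,t\rangle$ then shows that no gate is kept. The ones onto $\langle u_i,s_i\rangle$ show that exactly one letter $s_i$ of each wire is kept, and that our word for $z$ is reduced.

Conversely, all $2^n$ such choices give $z$, since $s_i$ commutes with the kept letters inside its wire. Put $e_\omega=1$ if the opening letter of $\omega$ is kept, and $e_\omega=0$ otherwise.

In the notation of \cite{EW1}, the $u_i$ have type $U1$ and the gates have type $U0$. A wire has type $(U1,D0)$ if $e_\omega=1$, and $(U0,U1)$ if $e_\omega=0$. So the defect is twice the number of wires with $e_\omega=0$. Exactly one subexpression has defect zero, and it has no letter of type $D1$.

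The formula of He and Williamson \cite[Theorem 5.1]{HW} applies to such a subexpression. In the nil-Hecke ring, let $f$ be the product along $\underline{w}$ of $\alpha_t$ for each letter of type $U0$, and of $\partial_a=\alpha_a^{-1}(1-a)$ for every other letter $a$. The formula says that the form is the coefficient $d$ of $\partial_z$ in $f$.

Moving the polynomials to the left shows that $f$ is an $R$-linear combination of the $\partial_y$ with $y\leq z$. So $d$ is the ratio of the coefficients of the group element $z$ in $f$ and in $\partial_z$, computed in $Q\rtimes W$. The first one is a sum over our $2^n$ subexpressions.

Attach to each letter its simple root, transformed by the kept letters before it. The root of a letter $u_i$ does not depend on $e$. Neither does the root $\beta_\omega$ of an opening letter. The root of the corresponding closing letter is $(-1)^{e_\omega}\beta_\omega$. The root of the $j^{th}$ gate is
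$$\gamma_j(e)=\gamma_j(0)+\sum_{\omega\ \mathrm{live\ at}\ j}e_\omega c_\omega\beta_\omega.$$
Therefore
$$d=\frac{1}{\prod_\omega\beta_\omega}\sum_{e\in\{0,1\}^n}(-1)^{\sum e_\omega}\prod_{j=1}^n\gamma_j(e).$$
The product is a polynomial of degree at most $n$ in the $n$ variables $e_\omega$. The alternating sum kills all its monomials except $\prod e_\omega$, whose coefficient is $N\prod c_\omega\beta_\omega$. $\hfill\Box$

\subsection{A short program for each integer}

\begin{lemma}\label{short}
Every integer $N\geq2$ is the value of a program with at most $12\log_2N$ letters.
\end{lemma}
\textbf{Proof. } We build the program from left to right. After each gate but the last, one more wire will have been opened than there are gates. Consider the injections from the past gates to wires live at them which cover all the closed wires. Each one misses a single live wire. The \textit{state} lists, for each live wire, the number of injections that miss it.

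Opening a wire and adding a gate appends to the state the sum of its entries. Indeed the new gate takes either the new wire or the one that was missed. Closing a wire deletes its entry.

Start by opening two wires and adding a gate. This uses $5$ letters and gives the state $(1,1)$. We have two moves:
\begin{align*}
(1,h)&\rightarrow(1,h,h+1)\rightarrow(1,h+1)&&\mbox{(4 letters)},\\
(1,h)&\rightarrow(1,h,h+1)\rightarrow(1,h,h+1,2h+2)\rightarrow(1,2h+2)&&\mbox{(8 letters)}.
\end{align*}
At most four wires are live, so a free index is always available. To finish, add $\mathrm{idle}(j)$ for a free index $j$, add a gate and close the two wires. This uses $4$ letters and gives the value $N=h+1$. The last wire opened is always live when the next letter $u_i$ is written, so condition 2 holds. The other conditions are clear.

Thus $N=2$ needs $9$ letters, and the moves are $N\mapsto N+1$ and $N\mapsto2N+1$. This proves the bound for $N=2,3,4$. Any $N\geq5$ is reached from $\lfloor(N-1)/2\rfloor$ with at most $12$ more letters. $\hfill\Box$

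\subsection{}
Take a program $\underline{w}=(a_1,\ldots,a_l)$ of value $p$, with $l\leq12\log_2p$. For the geometric representation in characteristic zero, the form of proposition \ref{form} is $\pm2^np\neq0$, and Soergel's conjecture holds. So the coefficient of $C_z$ in $C_{a_1}\cdots C_{a_l}$ has constant term $1$.

For the realization $V$ the form is zero. So the unshifted $B_z$ is not a summand of $B_{a_1}\cdots B_{a_l}$. If the conjecture held for $V$ up to length $l$, these two multiplicities would be equal. Hence it fails by length $l$, and theorem \ref{every} is proved. $\hfill\Box$

\end{document}
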